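# Landau-Zener problem with many waiting intervals and the least residual energy of a quenched Kitaev chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a sweep at rate $1/\tau$ through an avoided crossing, interrupted by $M$ waiting intervals whose lengths and positions can be chosen. We apply the results to the quench of the one-dimensional Kitaev model across its quantum critical point. For waits at non-negative couplings, we prove that the residual energy is always at least $c/[M^2(M+\sqrt\tau)]$. For $\tau\gtrsim\ln^2M$, we construct a protocol that attains this bound up to a power of $\ln M$. Thus no fixed number of waits changes the Kibble-Zurek exponent, while the best prefactor falls as $M^{-2}$. Beyond $M\sim\sqrt\tau$ the least residual energy crosses over to $M^{-3}$. The lower bound follows from continuing the two halves of the sweep to complex values of the gap.

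## I. Introduction

The Landau-Zener (LZ) formula [1] gives the probability of exciting a two-level system that is swept at a constant rate through an avoided crossing. It also governs slow quenches of free-fermion chains across a quantum critical point (QCP). Each momentum mode is then an LZ problem, and the sum over modes gives the Kibble-Zurek (KZ) law [2]. For an Ising-like QCP crossed at rate $1/\tau$, the residual energy $e_r$ scales as $\tau^{-1/2}$.

Divakaran, Dutta and Sen [3] asked what happens if the sweep is halted for a time $t_w$ at the minimum gap. They solved the two-level problem and applied it to the Kitaev chain. A small-gap approximation gave $e_r\simeq0.32\,\tau^{-1/2}[1+0.37e^{-2.3t_w/\sqrt\tau}]$ for $t_w\ll\sqrt{\pi\tau}$, and they argued that the KZ law should survive waiting in general. Later work has treated free evolution at the QCP [4], a halt in the ordered phase [5,6], and dynamical phase transitions after a wait at the QCP [7]. Each of these involves a single wait.

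Other ways of suppressing excitations include smooth nonlinear ramps [8] and sequences of randomly timed waits [9]. For the alternating circuits of the quantum approximate optimization algorithm (QAOA), the least kink density at depth $P$ is known to be $1/(2P+2)$ [10]. We have found no earlier bound that limits what a given number of waits can achieve when their lengths are unrestricted.

In this paper we determine how much can be gained by waiting $M$ times. The Kitaev chain is

$$H=\sum_j\left(J_1\sigma^x_{2j}\sigma^x_{2j+1}+J_2\sigma^y_{2j-1}\sigma^y_{2j}\right),\tag{1}$$

with $J_1+J_2=1$. A *protocol* raises $J_-=J_1-J_2$ from $-\infty$ to $\infty$ at rate $1/\tau$, except on at most $M$ finite intervals during which $J_-$ is constant. Ref. [3] treats $M=1$ with the wait at $J_-=0$. Below, $c$ and $C$ denote positive absolute constants, and $f\lesssim g$ means $f\le Cg$.

We prove three statements.

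**(i)** For all $M\ge1$ and $\tau>0$, every protocol whose waits lie in $|J_-|\le1$ satisfies

$$e_r\ \ge\ \frac{c}{M^2(M+\sqrt\tau)}.\tag{2}$$

**(ii)** For $M\ge2$ and $\tau\ge C\ln^2M$, there is an explicit protocol, with waits in $|J_-|\le1$, for which

$$e_r\ \le\ \frac{C(\ln M)^7}{M^2(M+\sqrt\tau)}.\tag{3}$$

**(iii)** For $\tau\ge CM^{7/3}$, every protocol, wherever its waits lie, satisfies

$$cM^{-2}\le\sqrt\tau\,e_r\le CM^{1/2}.\tag{4}$$

Statement (iii) proves for this model the persistence of KZ scaling proposed in Ref. [3], uniformly in the waiting times and for any fixed number of waits. Statements (i) and (ii) fix the least residual energy up to logarithms. The gain from waiting, a bounded factor in Ref. [3], becomes a power of $M$ with a sharp exponent.

The lower bound rests on a quantitative form of the principle that reflectionless potentials are smooth; see Ref. [11] for the self-adjoint Dirac operator. The protocol in (ii) combines a locally adiabatic schedule [12] with pulse-width modulation [13].

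Section II A collects estimates for the two-level problem. Sections II B and II C give the lower and upper bounds for a family of such problems. Section III applies them to the Kitaev chain.

## II. Landau-Zener problem

### A. The two halves of the sweep

Consider the family

$$i\dot\psi=[\,q\sigma^z+s\,m(t)\sigma^x\,]\psi,\qquad s=\sqrt{1-q^2/\Lambda^2},\qquad 0<q<\Lambda.\tag{5}$$

The minimum gap is $2q$. The parameter $m$ rises from $-\infty$ to $\infty$ at a rate $V\ge1$, apart from at most $M$ waits. Unless stated otherwise, the waits lie in $|m|\le\Lambda$. Let $p(q)$ be the final transition probability, which is the same for both initial levels.

The levels are $\pm E$, with

$$E^2=q^2+s^2m^2=m^2+q^2(1-m^2/\Lambda^2).$$

Hence $E\ge q$ and $E\ge\min(|m|,\Lambda)$. Put $\theta=\arctan(sm/q)$ and $a=\dot\theta/2=sq\dot m/2E^2$. The amplitudes $\alpha,\beta$ of the upper and lower levels obey $\dot\alpha=-iE\alpha+a\beta$ and $\dot\beta=iE\beta-a\alpha$. The ratios $r=\beta/\alpha$ and $\rho=\psi_2/\psi_1$ therefore satisfy

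$$\dot r=2iEr-a(1+r^2),\qquad \dot\rho=2iq\rho-ism(1-\rho^2),\qquad \rho=\frac{r+\tan(\theta/2)}{1-r\tan(\theta/2)}.\tag{6}$$

Let $r_-,\rho_-$ belong to the solution that is in the upper level at $t=-\infty$. Let $r_+,\rho_+$ belong to the solution that is in the upper level at $t=+\infty$. By unitarity, at every time,

$$p=\frac{|\rho_+-\rho_-|^2}{(1+|\rho_+|^2)(1+|\rho_-|^2)},\tag{7}$$

and the same formula holds with $r$ in place of $\rho$.

*Bounds for real $q$.* Define the angle between two states as $\arccos|\langle\psi|\psi'\rangle|$. The angle between a solution and either instantaneous level changes by at most half the change in $\theta$. Its angle to an eigenstate of $\sigma^x$ changes at a rate at most $q$.

On any time interval where $E\ge E_0$, and wherever the waits lie,

$$|\text{transition amplitude}|\ \lesssim\ MVq/E_0^3.\tag{8}$$

To see this, remove the dynamical phases and write the amplitude, up to a phase, as $\int a\,e^{-2i\int E}\tilde\alpha\,dt$. Here $|\tilde\alpha|\le1$ and $|\dot{\tilde\alpha}|\le a$. The function $a/2E$ is at most $Vq/4E_0^3$ and has at most $2M$ jumps. Since $E$ is monotone on each side of $m=0$, the total variation of $a/2E$ is $\lesssim MVq/E_0^3$. One integration by parts, together with $\int a\,dt\le\pi/2$, gives Eq. (8).

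*Complex $q$.* Let $0\le\arg q\le0.1$ and $|q|\le\Lambda/10$. We show that $r_-$ and $\rho_-$ continue analytically to this region, continuously up to the real axis, and that

$$|r_-|\le2,\quad|\rho_-|\le2\qquad\text{whenever }|m(t)|\le|q|/10.\tag{9}$$

Along a path on which the term $2iEr$ does not increase $|r|$, Eq. (6) gives $d\arctan|r|\le|d\theta|/2$. Bounds of this $L^1$ type are familiar for the Zakharov-Shabat system [14].

For $m\le-\Lambda$ the sweep is linear, and we integrate inward along the ray $m=-\Lambda-\xi e^{i\pi/8}$, $\xi>0$. On this ray $E=-sm\sqrt{1+q^2/s^2m^2}$, so $E\,dm$ has positive imaginary part. Also $\int|d\theta|/2\le0.06$. Picard iteration gives a unique small solution that vanishes at infinity, and it is analytic in $q$. For real $q$ it is the physical solution. Indeed, the latter is built from Weber functions $D_\nu(z)$ with $|\arg z|=\pi/4$, whose asymptotic form holds throughout $|\arg z|<3\pi/4$ [15].

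For real $m\in[-\Lambda,\Lambda]$ we have $\mathrm{Im}\,E\ge0$, so no wait, however long, increases $|r|$. Moreover $\mathrm{Re}\,E^2\ge0.98(|q|^2+m^2)$, which gives $|d\theta/dm|\le1.04|q|/(|q|^2+m^2)$. The total of $|d\theta|/2$ up to $m=|q|/10$ is therefore less than $1$. Thus $|r_-|\le\tan1$, and $|\tan(\theta/2)|\le0.06$ completes the proof of Eq. (9). By time reversal, $r_+$ and $\rho_+$ have the same properties in the conjugate region.

*Linearization.* Suppose that $|m|\le R$ on $[t-\delta,t]$, and let $10R\le K\le\Lambda/50$. Take $q$ in the box $K\le\mathrm{Re}\,q\le4K$, $0<y\le K/10$, where $y=\mathrm{Im}\,q$. Let $\mu$ be the time derivative of $m$ clipped to $[-R,R]$. Then

$$|\rho_-|\lesssim\frac1y,\qquad \rho_-=\frac{s}{2q}\Big[m(t)-\int_{-\infty}^te^{2iq(t-u)}\mu(u)\,du\Big]+O(y^{-3}),\tag{10}$$

with constants depending only on $R$ and $\delta$.

To prove this, integrate Eq. (6) from $t-\delta$ using Eq. (9). This gives $|\rho_-|\lesssim e^{-y\delta}+1/y\lesssim1/y$ on $[t-\delta/2,t]$. Now integrate again from $t-\delta/2$. The term $m\rho^2$ contributes $O(y^{-3})$, and the initial value contributes $O(e^{-y\delta})=O(y^{-3})$. What remains is $-is\int e^{2iq(t-u)}m(u)\,du$. Extending this integral to $-\infty$ with the clipped $m$ costs another $O(y^{-3})$. An integration by parts gives Eq. (10).

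If $|m|\le R$ on $[t,t+\delta]$, the same argument in the conjugate box gives

$$\rho_+=\frac{s}{2q}\Big[m(t)+\int_t^{\infty}e^{2iq(t-u)}\mu(u)\,du\Big]+O(|y|^{-3}).\tag{11}$$

*Return to the real axis.* Fix a smooth even function $\chi$ that equals $1$ on $[0,1]$, is non-increasing on $[1,2]$, and vanishes beyond $2$. For $x>0$, put $w(x)=\chi(x/2)-\chi(x)$. This is non-negative and supported in $[1,4]$. If $f$ is analytic in the box and continuous up to the real axis, then

$$|f|\le A\,(K/y)^3\quad\Longrightarrow\quad\Big|\int w(q/K)f(q)\,dq\Big|\lesssim AK.\tag{12}$$

This is a standard estimate [16]. Scale to $K=1$ and extend $w$ by $\sum_{j=0}^3w^{(j)}(x)(iy)^j/j!$ times a cutoff in $y$. The $\bar\partial$ derivative of the extension is $O(y^3)$, and Stokes' theorem gives Eq. (12).

### B. Landau-Zener with M waits: lower bound

We show that there are absolute constants $B$ and $\eta$ such that, for $\Lambda\ge100BM$ and any $V\ge1$,

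$$F\equiv\int_0^{4BM}p(q)\,dq\ \ge\ \frac{\eta^2}{M^2}.\tag{13}$$

Suppose that $F<\eta^2/M^2$. We will find that $\dot m$ must be close to a slowly varying function, which is impossible with so few waits. The constants are fixed in the order $R,K_0,\delta_1,b,B,\eta$.

*Step 1: the sweep lingers near $m=0$.* Let $T$ be the time spent in $|m|\le1$, and take $q\le1/(T+3)$. When $m$ reaches $-1$, the solution that began in the upper level is within an angle $q/s$ of the state with $\sigma^x=-1$. During the time $T$ this angle grows by at most $qT$. The rest of the sweep adds at most $q/s$, and that state is the final lower level. Hence $\sqrt p\ge\cos[q(T+3)]$, and

$$T\ \ge\ \frac1{4F}-3\ \ge\ \frac1{4\eta^2}-3.\tag{14}$$

*Step 2: it does not leave abruptly.* Let $t_2$ be the last time at which $m=2$. We claim that, for a large absolute constant $R$, the sweep needs more than a time $1/R$ after $t_2$ to reach $m=R$.

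Suppose not, and take $K=\sqrt R$ and $q\in[K,4K]$. At $t_2$, the solution that ends in the upper level is within an angle $q/sR+q/R$ of the state with $\sigma^x=+1$. So $\rho_+(t_2)=1+O(1/K)$, and

$$\int w(q/K)\rho_+\,dq=K\int w+O(1).$$

By Step 1, $|m|\le2$ on $[t_2-1,t_2]$. Equations (10) and (12) then give $\int w(q/K)\rho_-\,dq=O(1)$, with a constant independent of $R$. But Eqs. (7) and (9) give $|\rho_+-\rho_-|\le5\sqrt p$, so these two integrals differ by $O(\sqrt{KF})$. Since $F\le1$, this is a contradiction for large $R$.

Fix such an $R$ and put $\delta=1/2R$. Let $t_{-1}$ be the first time at which $m=-1$, and let $I=[t_{-1}+1,\,t_2+\delta]$. Equations (10) and (11) hold for every $t\in I$.

*Step 3: the rate has little fine structure.* Define

$$g_K(t)=\frac1\pi\int\chi(q/K)e^{2iqt}\,dq,\qquad v_K=g_K*\mu.$$

The kernel $g_K(t)=Kg_1(Kt)$ is even, decays rapidly and has unit integral. Thus $v_K$ is the sweep rate averaged over a time $1/K$.

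Let $10R\le K\le BM$. The difference between the leading terms of Eqs. (11) and (10) is $(s/2q)\int e^{2iq(t-u)}\mu\,du$. Apply Eq. (12) to $q/s$ times each remainder, with $A\lesssim K^{-2}$. For $t\in I$ this gives

$$v_{2K}-v_K=\frac4\pi\,\mathrm{Re}\int w(q/K)\frac qs\,(\rho_+-\rho_-)\,dq+O(1/K).\tag{15}$$

For real $q$, the difference $D=r_+-r_-$ obeys $\dot D=[2iE-a(r_++r_-)]D$. On $I$, both $\int a\,dt$ and $\tan(\theta/2)$ are $O(1/K)$. Fix $t_0\in I$ and put $\phi(t,q)=\int_{t_0}^tE\,du$. The last of Eqs. (6) then gives

$$\rho_+-\rho_-=D(t_0,q)\,e^{2i\phi(t,q)}\,[1+O(1/K)],\qquad|D(t_0,q)|\le5\sqrt p.\tag{16}$$

The $O(1/K)$ term contributes $O(\sqrt{KF})$ to Eq. (15).

For the main term, let $\kappa$ be a smooth function equal to $1$ on $[1,4]$ and supported in $[1/2,5]$. Consider the operator

$$(\mathcal Tf)(t)=\int\kappa(q/K)\,e^{2i\phi(t,q)}f(q)\,dq$$

from $L^2(dq)$ to $L^2(I)$. For $t\in I$ and $q$ in this range, $\partial_qE\ge1/2$ and $|\partial_q^jE|\lesssim K^{1-j}$ for $j=2,3$. Two integrations by parts in $q$ bound the kernel of $\mathcal T\mathcal T^\dagger$ by $CK(1+K|t-t'|)^{-2}$. Schur's test gives $\|\mathcal T\|\lesssim1$, however long $I$ is. So the main term in Eq. (15) has $L^2(I)$ norm $\lesssim K\sqrt F$.

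Now take $K_0\ge10R$ and $B\ge K_0$, and choose $K_*=2^nK_0$ with $BM\le K_*<2BM$. Sum Eq. (15) over $K=K_0,2K_0,\dots,K_*/2$. All the sums are geometric. Writing $v=v_{K_0}$, we obtain on $I$

$$v_{K_*}=v+G+G_0,\qquad\|G\|_{L^2(I)}\lesssim B\eta,\qquad|G_0|\lesssim\frac1{K_0}+\eta\sqrt B.\tag{17}$$

Fix $K_0$ so that $|G_0|\le1/16$ once $\eta\sqrt B$ is small.

*Step 4: few waits force fine structure.* The function $\mu$ takes only the values $0$ and $V$, and $\int\mu\,dt=2R$. Hence

$$\|v\|_1\lesssim1,\qquad|v|\lesssim1,\qquad|\dot v|\lesssim V.$$

Fix $\delta_1\le\delta$ so that $v$ changes by at most $V/4$ in a time $\delta_1$.

By Eq. (14) and the bound on $\|v\|_1$, there is a time $t_1\ge t_{-1}+2$ with $m(t_1)\le1$ and $v(t_1)<V/2$. Let $t_3$ be the first time in $[t_1,t_2]$ at which $v=V/2$. If there is none, put $t_3=t_2$. Let $\zeta$ equal $1$ on $[t_1,t_3]$ and fall linearly to zero over a time $\delta_1$ on each side. Its support lies in $I$, and $v\le3V/4$ there. Put $Q=\int\zeta\mu\,dt$.

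Any function $\zeta'$ with slope at most $1/\delta_1$ satisfies $\|g_{K_*}*\zeta'-\zeta'\|_\infty\lesssim1/K_*$. Therefore

$$\int\zeta'v_{K_*}\,dt=\int\zeta'\mu\,dt+O(1/B).\tag{18}$$

We first check that $Q\ge\delta_1/8$. If $t_3=t_2$, then $Q\ge1$. Otherwise, let $\zeta'\le\zeta$ be the triangular function of height $1$ and half-width $\delta_1$ centered at $t_3$. On its support $v\ge1/4$. Equations (17) and (18) then give

$$Q\ \ge\ \tfrac3{16}\delta_1-CB\eta-C/B\ \ge\ \delta_1/8$$

for large $B$ and small $\eta$.

The set $Z=\{t:\mu(t)=V\}$ has measure at most $2R$ and consists of **at most $M+1$ intervals**. Let $S$ be the set of times within $b/K_*$ of $Z$. Then

$$|S\setminus Z|\le\frac{4b}B,\qquad\int_{t\notin S}|v_{K_*}|\,dt\le2R\int_{|t|>b}|g_1|\,dt\equiv\epsilon_b.$$

On $Z\cap\mathrm{supp}\,\zeta$ we have $v+G_0\le\frac{13}{16}\mu$. Estimate $\int_S\zeta v_{K_*}dt$ from below by Eq. (18) and from above by Eq. (17). For $B\ge b$ this gives

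$$Q-\frac CB-\epsilon_b\ \le\ \int_S\zeta v_{K_*}\,dt\ \le\ \frac{13}{16}Q+\frac{Cb}B+CB\eta.$$

Choose $b$ large, then $B$ large, then $\eta$ small. The inequality contradicts $Q\ge\delta_1/8$, and Eq. (13) follows.

### C. Landau-Zener with M waits: a nearly optimal choice

Let $V=1$ and $L=C_1\ln M$, where $C_1$ is a large constant. For $M\ge2$ and $\Lambda\ge L$, we construct a protocol with

$$\int_0^\Lambda p\,dq\ \lesssim\ \frac{L^7}{M^2}\min\Big(1,\frac\Lambda M\Big).\tag{19}$$

For bounded $M$ this follows from Eq. (8), so we take $M$ large.

*A smooth sweep.* Choose $\varepsilon\in(M^{-3}/2,M^{-3}]$ such that $L/\varepsilon$ is a power of two. Define $m_0(t)$ by $m_0(0)=0$ and

$$\frac{dt}{dm_0}=1+\omega(m_0),\qquad\omega(m)=\frac{L\,e^{-m^2/L}}{m^2+\varepsilon^2}.\tag{20}$$

Its transition probability satisfies

$$p_0(q)\lesssim e^{-c(L+q)}\qquad(\varepsilon\le q<\Lambda).\tag{21}$$

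We prove this by the usual complex-time method [17]. Put $f=E(1+\omega)$, and use the dynamical phase $\Phi=\int_0^mf\,dm$ as the independent variable.

For real $m_*$, consider the disc $|m-m_*|\le c(|m_*|+\varepsilon)$. Since $q\ge\varepsilon$, both $E^2$ and $m^2+\varepsilon^2$ vary on this disc by a relative amount $O(c)$. The same holds for $1+\omega$. This is immediate if $x=m_*^2/L\le1$. If $x>1$, the variation of $\omega$ is at most $e^{-x}(e^{O(c)x}-1)=O(c)$.

Cauchy's existence theorem for $dm/d\Phi=1/f$ now shows that $m(\Phi)$ is analytic, with values in this disc, within a distance $\gtrsim(|m_*|+\varepsilon)f(m_*)$ of $\Phi(m_*)$. This distance is $\gtrsim L+q$, as we see in two cases.

- For $|m_*|\le\sqrt L$, use $\omega\gtrsim L/(|m_*|+\varepsilon)^2$ and $E\ge\max(q,|m_*|)$.
- For $|m_*|\ge\sqrt L$, use $E\ge\max(q,\sqrt L)$.

Hence $d\theta/d\Phi=sq/(E^2f)$ is analytic in a strip $|\mathrm{Im}\,\Phi|\le h$ with $h\gtrsim L+q$. In the strip it is bounded by a constant times its value at $\mathrm{Re}\,\Phi$. Its modulus therefore has a bounded integral along horizontal lines.

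The Dyson series for the transition amplitude consists of ordered integrals of odd order, with phases $e^{\pm2i(\Phi_1-\Phi_2+\Phi_3-\cdots)}$. Shifting all variables by $\pm ih$ bounds the series by $e^{-2h}\sinh C$. This proves Eq. (21). For large $C_1$ it gives $\int p_0\,dq\lesssim M^{-3}$.

*The waits.* Divide $[-L,L]$ into the blocks $[0,\varepsilon]$ and $[\lambda,2\lambda]$, with $\lambda=\varepsilon,2\varepsilon,\dots,L/2$, and their mirror images. Assign $\lambda=\varepsilon$ to the two central blocks. The number of blocks is of order $L$. Divide each block into $N$ equal cells, where $N$ is the largest integer that gives at most $M-2$ cells in all. Then $N$ is of order $M/L$.

The protocol is as follows.

- In each cell, wait once, for a time $T=\int_{\rm cell}\omega\,dm$, at the point $m=T^{-1}\int_{\rm cell}m\,\omega\,dm$.
- At each of $m=\pm L$, wait for a time $\int_L^\infty\omega\,dm$.

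Let $\delta m=m-m_0$. It vanishes at the cell boundaries. The area between two monotone graphs can be computed from their inverses. For a cell of width $d=\lambda/N$, this gives

$$|\delta m|\le d,\qquad\int_{\rm cell}|\delta m|\,dt\le dT,\qquad\int_{\rm cell}\delta m\,dt=0.$$

The last equality is the reason for the position of the wait.

Put $\gamma=e^{-\lambda^2/L}$. Then $T\lesssim\gamma L/\lambda N$, and each cell lasts at most $\ell=C(L+\lambda^2)/\lambda N$. On one block,

$$\|\delta m\|_1\le NdT\lesssim\frac{\gamma L}N,\qquad\|\delta m\|_2^2\le Nd^2T\lesssim\frac{\gamma L\lambda}{N^2}.\tag{22}$$

The two tails outside the cells contribute $2\int_L^\infty(m-L)\,\omega\,dm\le e^{-L}$ to $\|\delta m\|_1$. On the whole line, therefore, $\|\delta m\|_1\lesssim L^3/M$.

*The cost of the waits.* Let $U_0(t)$ be the propagator of the smooth sweep from time $0$, and put $\sigma^j(t)=U_0^\dagger\sigma^jU_0$. First-order perturbation theory in $\delta m$, with its unitary remainder bound, gives

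$$\sqrt p\le\sqrt{p_0}+\sum_{\rm blocks}\|Y_\lambda(q)\|+e^{-L}+\tfrac12\|\delta m\|_1^2,\qquad Y_\lambda=\int_{\rm block}\delta m\,\sigma^x(t)\,dt.\tag{23}$$

One integration by parts in the integral equation for $e^{iqt\sigma^z}U_0$ gives

$$\|U_0(t)-e^{-iqt\sigma^z}\|\le\frac Xq,\qquad X=|m_0(t)|+\Big|\int_0^tm_0^2\,du\Big|.$$

On a block, Eq. (20) gives $X\lesssim\lambda(L+\lambda^2)$. Thus $\sigma^x(t)$ and $\sigma^y(t)$ are off-diagonal matrices with entries proportional to $e^{\pm2iqt}$, up to errors $\lesssim\min(1,X/q)$. The $L^2(dq)$ norm of this error is $\lesssim\sqrt X$. Plancherel's theorem and Minkowski's inequality give

$$\|Y_\lambda\|_{L^2(dq)}\lesssim\|\delta m\|_2+\|\delta m\|_1\sqrt{\lambda(L+\lambda^2)},\tag{24}$$

with the norms of $\delta m$ taken on the block.

A second estimate uses the vanishing cell averages. Let $\Gamma(t)$ be the integral of $\delta m$ from the start of the current cell. It vanishes at all cell boundaries. Since $\dot\sigma^x(t)=-2q\sigma^y(t)$, we have

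$$Y_\lambda=2q\int_{\rm block}\Gamma\,\sigma^y(t)\,dt.$$

Now $|\Gamma|\le dT$ and $T\le\ell$. So $\|\Gamma\|_1$ and $\|\Gamma\|_2$ obey the bounds on $\|\delta m\|_1$ and $\|\delta m\|_2$ in Eq. (22), multiplied by $\ell$. As $q\le\Lambda$, the bound obtained from Eqs. (22) and (24) also holds with an extra factor $2\Lambda\ell$.

Combining the two estimates, and absorbing powers of $1+\lambda^2/L$ into the Gaussian, we find

$$\|Y_\lambda\|_{L^2(dq)}\lesssim\frac{L^{3/2}\lambda^{1/2}}N\,e^{-\lambda^2/4L}\min\Big(1,\frac{\Lambda L}{\lambda N}\Big).$$

Summing over the dyadic values of $\lambda$ gives

$$\Big(\sum\|Y_\lambda\|_{L^2(dq)}\Big)^2\lesssim\frac{L^3}{N^2}\min\Big(L^{1/2},\frac{\Lambda L}N\Big)\lesssim\frac{L^7}{M^2}\min\Big(1,\frac\Lambda M\Big).$$

We use Eq. (23) for $q\le\min(\Lambda,M^{3/2})$. Its other terms contribute at most

$$CM^{-3}+CL^{12}M^{-4}\min(\Lambda,M^{3/2})$$

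to $\int p\,dq$, which is within the bound (19). If $\Lambda>M^{3/2}$, Eq. (8) gives $p\lesssim M^2/q^4$ for the remaining $q$. These contribute $O(M^{-5/2})$. This proves Eq. (19).

## III. Waiting in the Kitaev chain

After a Jordan-Wigner transformation, Eq. (1) separates into two-level systems [3], with

$$H_k=2(J_-\sin k\,\sigma^z+\cos k\,\sigma^x),\qquad e_r=\frac4\pi\int_0^{\pi/2}\sin k\;p_k\,dk.$$

For any $\Lambda\ge\sqrt{2\tau}$, put $q=\Lambda\cos k$ and $m=\Lambda J_-$. Measure time in units of $\Lambda/2$, and interchange $\sigma^x$ and $\sigma^z$ by a fixed unitary transformation. The result is exactly Eq. (5), with

$$V=\frac{\Lambda^2}{2\tau},\qquad e_r=\frac4{\pi\Lambda}\int_0^\Lambda p(q)\,dq.\tag{25}$$

No long-wavelength approximation has been made.

Taking $\Lambda=\max(\sqrt{2\tau},100BM)$ in Eq. (13) proves (i). Taking $\Lambda=\sqrt{2\tau}$ in Eq. (19) proves (ii). The condition $\Lambda\ge L$ becomes $\tau\ge C\ln^2M$, and it places all the waits in $|J_-|\le1$.

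For (iii), take $\Lambda=\sqrt{2\tau}$ and allow waits anywhere. Equation (8) gives $p\lesssim\min(1,M^2/q^4)$, whose integral is $O(M^{1/2})$. This is the upper bound.

For the lower bound, split the propagator at $m=\pm\Lambda$. In the outer parts $E\ge\Lambda$, so by Eq. (8) their transition amplitudes are $\lesssim Mq/\Lambda^3$. Deleting the waits in $|m|>\Lambda$ therefore changes $\sqrt p$ by $O(Mq/\Lambda^3)$, and changes $\sqrt F$ by $O(M^{5/2}/\Lambda^3)$. For $\tau\ge CM^{7/3}$ this is less than $\eta/2M$, and also $\Lambda\ge100BM$. Equation (13) then gives $F\ge\eta^2/4M^2$, which completes the proof.

The exponents have a simple interpretation. A sweep with $M$ waits can follow a smooth schedule only up to a sawtooth of height about $1/M$, in KZ units. Modes that resonate with the sawtooth are excited in proportion to its mean square, which gives $M^{-2}\tau^{-1/2}$. When $M\gg\sqrt\tau$, the sawtooth lies above the band over most of the sweep. Only the region $|J_-|\lesssim1/M$ then contributes, which gives $M^{-3}$.

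The lower bound also applies to annealing of the transverse-field Ising chain with field $J_1$ and coupling $J_2$. Its mode Hamiltonians are unitarily equivalent to $H_k$, and its final kink density is $n=(2/\pi)\int_0^{\pi/2}p_k\,dk$. The sweep now runs from $J_-=-1$ to $J_-=1$. So $r_\mp=0$ at $m=\mp\Lambda$, and the proof in Sec. II B is otherwise unchanged. Letting $\tau\to0$, we find that every monotone piecewise-constant schedule with $M$ steps leaves $n\ge c/M^3$, whatever the step durations. QAOA circuits [10] are not monotone and lie outside this class.

In an experiment, the protocol of Sec. II C requires only that a ramp of fixed slope be switched on and off. We have not optimized its total waiting time, which is of order $M^3\sqrt\tau\ln M$. Decoherence would therefore limit the useful values of $M$.

## IV. Conclusion

We have determined, up to logarithms, the least residual energy that $M$ waits can leave in a linear quench of the Kitaev chain. For $\tau\gtrsim\ln^2M$ and waits at non-negative couplings, it is of order $1/[M^2(M+\sqrt\tau)]$. The KZ exponent survives any fixed number of waits, of any lengths and at any positions. In the KZ regime, lowering the residual energy by a large factor $A$ requires at least of order $A^{1/2}$ waits, and $A^{1/2+o(1)}$ waits suffice.

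Two questions remain open. We have not shown whether the logarithmic factor in Eq. (3) can be removed. For $\tau$ smaller than order $M^{7/3}$, we have also not excluded a further gain from waits at $|J_-|>1$.
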